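\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\mathbf H}
\newcommand{\Inf}{\mathbf I}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathbb F}

\title{Quantitative structure in additively nonsmoothing sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose a set of size $M$ has at most $M^{\sigma}$ times as many additive octuples as its additive quadruples force. Bateman and Katz showed that it is dense in many blocks $X+H$ with $H$ of small doubling, up to error exponents that tend to zero extremely slowly with $\sigma$. We obtain the exponent $O(\sigma^{1/6})$ for the doubling of $H$, the sizes of $X$ and $H$, and the number of blocks, and the exponent $O(1/\log(1/\sigma))$ for the density. We also show that the errors cannot all be $O(\sigma)$.
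\end{abstract}

\section{Introduction}

This paper improves the bounds in the structural theorem of Bateman and Katz \cite{BK1,BK2} for additively nonsmoothing sets. We first fix terminology. All sets are finite subsets of an abelian group $Z$, and the constants implied by $O(\cdot)$, $\lesssim$ and $\sim$ are absolute.

\begin{definition}
The \emph{energy} $E_{2m}(\Delta)$ is the number of solutions of $a_1+\dots+a_m=a_{m+1}+\dots+a_{2m}$ in $\Delta$. The \emph{smoothing ratio} of a nonempty set $\Delta$ is
\[
K(\Delta)=\frac{|\Delta|^2E_8(\Delta)}{E_4(\Delta)^3}.
\]
We write $\Delta[x]=\Delta\cap(x+\Delta)$, so that $E_4(\Delta)=\sum_x|\Delta[x]|^2$.
\end{definition}

H\"older's inequality gives $K(\Delta)\geq1$. Our main theorem describes the sets for which $K(\Delta)$ is at most a small power of $|\Delta|$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $|\Delta|=M$ and $E_4(\Delta)=M^{2+\tau}$. Suppose that $E_8(\Delta)\leq M^{4+3\tau+\sigma}$, where $0<\sigma\leq\frac12$ and $M^\sigma\geq2$. Put
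\[
\epsilon=C\sigma^{1/6},\qquad f=\frac{C}{\log(1/\sigma)}.
\]
Then there are $0\leq\alpha\leq\frac{1-\tau}2$, an integer $J\geq M^{\alpha-\epsilon}$, sets $H_j,X_j\subseteq Z$, and pairwise disjoint sets $B_j\subseteq\Delta\cap(X_j+H_j)$, for $1\leq j\leq J$, such that
\begin{gather*}
M^{\tau+\alpha-\epsilon}\leq|H_j|\leq M^{\tau+\alpha+\epsilon},\\
|X_j|\leq M^{1-\tau-2\alpha+\epsilon},\\
|H_j-H_j|\leq M^{\epsilon}|H_j|,\\
|B_j|\geq M^{1-\alpha-f}.
\end{gather*}
\end{theorem}

In particular $|H_j-H_j|\leq|H_j|^{1+2\epsilon/\tau}$ once $\epsilon\leq\tau/2$, which is the form of the doubling bound used in \cite{BK2}.

A theorem of this type first appeared in \cite{BK1}. The general statement is \cite[Theorem 1.3]{BK2}, which Schoen \cite{Sc} later applied to Roth's theorem. It has a single function $f_\tau(\sigma)$ in place of $\epsilon$ and $f$, and the function produced by its proof decays more slowly than the reciprocal of any fixed iterated logarithm of $1/\sigma$. It also assumes that $\Delta$ is symmetric and that all large subsets of $\Delta$ have large energy. We need neither assumption.

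Bloom and Sisask \cite[Section 9]{BS} proved a version relative to an additive framework, a setting that we do not treat. Their conclusion is a pair of sets with nearly maximal common energy, and their error exponent decays like the reciprocal of an iterated logarithm. The asymmetric Balog-Szemer\'edi-Gowers theorem \cite[Theorem 2.35]{TV} then gives blocks $X+H$; see \cite{P}. That theorem, which is also used in \cite{BK1,BK2}, turns an error exponent $\eta$ into one of order $1/\log(1/\eta)$. Our proof avoids it.

Shkredov \cite{S1,S2} has stronger bounds under other hypotheses, which correspond to the extreme values of $\alpha$. For example, in \cite{S1} he finds a subset of small doubling, with polynomial bounds, when $E_8(\Delta)$ is nearly minimal given $\sum_x|\Delta[x]|^{3/2}$. Our second theorem finds such subsets in every nonsmoothing set, and all its error exponents are powers of $\sigma$. In stating it we allow the errors to be measured against $M^3/E_4(\Delta)$, as in \cite{BS}.

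\begin{definition}
Let $0<\sigma\leq\frac12$ and $R^\sigma\geq2$. A nonempty set $\Delta$ is \emph{$(R,\sigma)$-nonsmoothing} if $E_4(\Delta)\geq|\Delta|^3/R$ and $K(\Delta)\leq R^\sigma$.
\end{definition}

The sets in Theorem \ref{main} are $(M,\sigma)$-nonsmoothing.

\begin{theorem}\label{fibres}
Let $\Delta$ be an $(R,\sigma)$-nonsmoothing set of size $M$, and let $\epsilon=C\sigma^{1/5}$ for a suitable absolute constant $C$. There is a set $D\subseteq\Delta-\Delta$ with
\[
\sum_{x\in D}|\Delta[x]|^2\geq R^{-\epsilon}E_4(\Delta)
\]
such that, for every $x\in D$, some $S_x\subseteq\Delta[x]$ satisfies
\[
|S_x|\geq R^{-\epsilon}\max\Big(|\Delta[x]|,\frac{E_4(\Delta)}{M^2}\Big),\qquad|S_x-S_x|\leq R^\epsilon|S_x|.
\]
\end{theorem}

One might hope that every loss in Theorem \ref{main} is polynomial in $K(\Delta)$, so that all the error exponents are $O(\sigma)$. This is false, even under the hypotheses of \cite{BK2}.

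\begin{theorem}\label{lower}
For each $0<\tau_0<1$ there is $c>0$ with the following property. For every $0<\sigma<c$ there are subsets $\Delta$ of vector spaces over $\F_2$, of arbitrarily large size $M$, such that
\[
M^{2+\tau_0}\leq E_4(\Delta)\leq2M^{2+\tau_0},\qquad K(\Delta)\leq M^\sigma,
\]
such that $E_4(\Delta')\geq(|\Delta'|/M)^4E_4(\Delta)$ for all $\Delta'\subseteq\Delta$, and such that all nonempty $X,H$ satisfy
\begin{equation}\label{noblock}
\frac{|\Delta\cap(X+H)|^4\,|H|}{|X|^3\,|H-H|^3}\leq M^{-c\sigma\log(1/\sigma)}\,\frac{E_4(\Delta)}{M}.
\end{equation}
\end{theorem}

A block as in Theorem \ref{main}, with all error exponents at most $f$, makes the left side of \eqref{noblock} at least $M^{1+\tau-O(f)}$. So for fixed $0<\tau<1$ the best error exponent lies between constant multiples of $\sigma\log(1/\sigma)$ and $1/\log(1/\sigma)$. We do not know whether the bound on $|B_j|$ also holds with a power of $\sigma$.

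We use one external result, due to Green, Manners and Tao. Here $\Ent$ denotes Shannon entropy, and all random variables take finitely many values.

\begin{lemma}\label{gmt}
Let $U,U'$ be independent, identically distributed $Z$-valued random variables, and let $d=\Ent(U-U')-\Ent(U)$. There is a nonempty set $H\subseteq Z$ with $|H-H|\leq4e^{12d}|H|$ such that, if $s$ is uniform on $H$ and independent of $U$, then
\[
\Ent(U-s)-\tfrac12\Ent(U)-\tfrac12\log|H|\leq6d+\log2.
\]
\end{lemma}

This is \cite[Proposition 1.2]{GMT} with its parameter equal to $4$.

\section{Examples}\label{examplesection}

With the probability Haar measure on the dual group of $Z$ we have
\begin{equation}\label{fourier}
E_{2m}(A)=\|\widehat{\one_A}\|_{2m}^{2m},\qquad\text{and hence}\qquad E_4(A)^3\leq|A|^2E_8(A).
\end{equation}
The model for near equality, from \cite{BK2}, is a union of $M^\alpha$ unrelated blocks $X+H$, where $H$ is a subgroup of size $M^{\tau+\alpha}$ and $X$ consists of $M^{1-\tau-2\alpha}$ independent elements. Then $E_4\sim M^\alpha|X|^2|H|^3=M^{2+\tau}$ and $E_8\sim M^\alpha|X|^4|H|^7=M^{4+3\tau}$.

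To prove Theorem \ref{lower} we build a nonsmoothing set whose energy is spread evenly over many values of $\alpha$. Let $\beta(A)$ be the least constant such that $\|\one_A*\phi\|_4\leq\beta(A)\|\phi\|_{4/3}$ for all $\phi$, with counting measure on the ambient group.

\begin{proposition}\label{tree}
Let $m\geq1$, $N=4^m$ and $T=1+3m/2$. There is a set $A$ of size $N$ in a finite vector space over $\F_2$ such that
\[
\sum_{b\in A}|A[b-a]|=NT\quad\text{for every }a\in A,\qquad K(A)\leq630,\qquad\beta(A)^4\lesssim N.
\]
\end{proposition}

\begin{proof}
Take a binary tree of depth $m$. Choose linearly independent vectors $e_v$, one for each vertex other than the root, and $t_i$, one for each leaf. Let $W_i$ be the span of the $m$ vectors $e_v$ on the path to the leaf $i$, and put
\[
A=\bigcup_i\,(t_i+W_i),\qquad r(x)=|A[x]|,\qquad l(i,j)=\dim(W_i\cap W_j).
\]
Fix $a\in t_i+W_i$. For each $0\leq l<m$ there are $N/2^{l+1}$ elements $b$ in the cosets $t_j+W_j$ with $l(i,j)=l$, and these have $r(b-a)=2^{l+1}$. For each $1\leq l\leq m$ there are $2^{l-1}$ elements $b\in t_i+W_i$ for which the deepest vertex occurring in $b-a$ has depth $l$, and these have $r(b-a)=N/2^l$. Finally $r(0)=N$. Summing gives the first claim, and so $E_4(A)=N^2T$. The same count shows that
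\begin{equation}\label{weak}
|\{b\in A: r(b-a)\geq t\}|\leq3N/t\qquad\text{for all }t>0.
\end{equation}

In an additive octuple the eight leaves are equal in pairs, and there are $105$ pairings. Hence $E_8(A)\leq105N^4\Sigma_4$, where
\[
\Sigma_k=\sum_{i_1,\dots,i_k}|W_{i_1}+\dots+W_{i_k}|^{-1}.
\]
A further leaf $j$ increases the dimension of the sum by $m-\max_sl(i_s,j)$, and $\sum_j2^{l(i,j)-m}=1+m/2\leq T$. So $\Sigma_{k+1}\leq kT\Sigma_k$. Since $\Sigma_1=1$, we get $K(A)\leq630$.

For sets $P,Q$, let $e=e(P,Q)$ count the pairs $(p,q)\in P\times Q$ with $q-p\in A$, and suppose $e>0$. By Cauchy-Schwarz, at least $e^2/|Q|$ triples $(p,p',q)$ have $q-p,q-p'\in A$. Those with $r(p-p')<t=e^2/(2|P|^2|Q|)$ number at most $e^2/(2|Q|)$. By \eqref{weak} the others number at most $3Ne/t$. Therefore $e^3\leq12N|P|^2|Q|^2$. Together with $e\leq|P||Q|$, this gives
\[
e(P,Q)\lesssim N^{1/4}\,2^{3(i+j)/4}\,2^{-|i+j-2m|/12}\qquad\text{if }|P|\leq2^i,\ |Q|\leq2^j.
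\]
Given $\phi\geq0$, rank the points by decreasing value of $\phi$, and let $P_i$ consist of those with rank in $[2^i,2^{i+1})$. The numbers $c_i=2^{3i/4}\max_{P_i}\phi$ satisfy $\|c\|_2\leq\|c\|_{4/3}\lesssim\|\phi\|_{4/3}$. Define $c'_j$ in the same way from $\psi\geq0$. By Schur's test,
\[
\langle\one_A*\phi,\psi\rangle\lesssim N^{1/4}\sum_{i,j}c_ic'_j2^{-|i+j-2m|/12}\lesssim N^{1/4}\|\phi\|_{4/3}\|\psi\|_{4/3}.
\]
The last claim follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $m=\lceil5/\sigma\rceil$ in Proposition \ref{tree}. For small $\sigma$ we have $N^{\tau_0}\geq T$. Given $d\geq1$, let $V$ be the smallest vector space over $\F_2$ with $|V|^{1-\tau_0}\geq(N^{\tau_0}/T)^d$, and put $\Delta=A^d\times V$. Then $M=N^d|V|$, and $E_4(\Delta)=M^2T^d|V|$ lies in the required range. Also $K(\Delta)\leq630^d\leq N^{5d/m}\leq M^\sigma$.

Every element of $\Delta$ is the first entry of the same number of additive quadruples. Counting those whose first entry is in $\Delta'$, and using H\"older's inequality on the Fourier side, we get
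\[
\frac{|\Delta'|}{M}E_4(\Delta)\leq E_4(\Delta')^{1/4}E_4(\Delta)^{3/4}.
\]
This is the claim about subsets.

Since $4/3\leq4$, Minkowski's inequality shows that $\beta$ is submultiplicative under Cartesian products. As $\beta(V)^4=|V|^2$, there is an absolute constant $C$ with
\[
\beta(\Delta)^4\leq(CN)^d|V|^2=(C/T)^dE_4(\Delta)/M.
\]
For small $\sigma$ we have $C/T\leq\sigma^{1/2}$. Also $M\leq2N^{d/(1-\tau_0)}$, so $d\gtrsim(1-\tau_0)\sigma\log M$. Thus $\beta(\Delta)^4$ is at most the right side of \eqref{noblock}. Finally, with $P=X+H-H$,
\[
|\Delta\cap(X+H)|\,|H|\leq\langle\one_\Delta*\one_{-H},\one_P\rangle\leq\beta(\Delta)\big(|H|\,|X|\,|H-H|\big)^{3/4}.
\]
So the left side of \eqref{noblock} is at most $\beta(\Delta)^4$.
\end{proof}

\section{Reduction to one block}

As in \cite{BK2}, it is enough to find a single block and then remove blocks one at a time.

\begin{theorem}\label{oneblock}
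Let $\Delta$ be an $(R,\sigma)$-nonsmoothing set of size $M$, and put $\lambda=E_4(\Delta)/M$. Let $\epsilon=C\sigma^{1/6}$ and $f=C/\log(1/\sigma)$ for a suitable absolute constant $C$. There are nonempty sets $H,X\subseteq Z$ with
\begin{gather*}
R^{-\epsilon}\lambda/M\leq|H|\leq R^\epsilon\lambda^{1/2},\qquad|H-H|\leq R^\epsilon|H|,\\
|X|\leq R^\epsilon\lambda/|H|^2,\qquad|\Delta\cap(X+H)|\geq R^{-f}\lambda/|H|.
\end{gather*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} given Theorem \ref{oneblock}]
Suppose $B\subseteq\Delta$ has size at most $M^{1-\sigma/2}/64$, and let $\Delta'=\Delta\setminus B$. By \eqref{fourier},
\[
E_4(B)^3\leq|B|^2E_8(\Delta)\leq2^{-12}E_4(\Delta)^3.
\]
The triangle inequality in $L^4$ now gives $E_4(\Delta')\geq E_4(\Delta)/16$. Hence $K(\Delta')\leq2^{12}M^\sigma\leq M^{13\sigma}$, and $\Delta'$ is $(M^{13},\sigma)$-nonsmoothing.

Start with $B=\emptyset$. At step $j$, apply Theorem \ref{oneblock} to $\Delta'$ to obtain $H_j$ and $X_j$, and add the nonempty set $B_j=\Delta'\cap(X_j+H_j)$ to $B$. Stop when $|B|>M^{1-\sigma/2}/64$. At every step $|\Delta'|\sim M$ and $E_4(\Delta')\sim M^{2+\tau}$. Constant factors are $M^{O(\sigma)}$, so
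\[
M^{\tau-O(\epsilon)}\leq|H_j|\leq M^{(1+\tau)/2+O(\epsilon)}.
\]
These sizes fall into $O(\log M)$ dyadic ranges, and $\log M\leq M^{O(\epsilon)}$ because $\sigma\geq1/\log_2M$. Keep the indices from one range whose sets $B_j$ together have at least $M^{1-O(\epsilon)}$ elements. There is then $0\leq\alpha\leq\frac{1-\tau}2$ with $|H_j|=M^{\tau+\alpha+O(\epsilon)}$ for all retained $j$. For these $j$, Theorem \ref{oneblock} gives the doubling bound and
\[
|X_j|\leq M^{1-\tau-2\alpha+O(\epsilon)},\qquad M^{1-\alpha-O(f)}\leq|B_j|\leq|X_j||H_j|\leq M^{1-\alpha+O(\epsilon)}.
\]
The upper bound on $|B_j|$ shows that at least $M^{\alpha-O(\epsilon)}$ indices are retained.
\end{proof}

Here is the plan for Theorems \ref{fibres} and \ref{oneblock}. In Section \ref{walksection} we define a random walk on $\Delta$ whose steps are weighted by their contribution to the energy. Given its first $k$ increments, the walk is determined up to a translation, and we study the law of that translation. In Section \ref{defectsection} we show that the sum of the increments restricts the translation almost as much as all $k$ of them do, with error exponent $O(k^2\sigma)$. In Section \ref{doublingsection} we deduce that the translation has small doubling, with error exponent $O(k^{-1/2}+k^2\sigma)$. This is the main new step, and it replaces both the sideways comity of \cite{BK2} and the asymmetric Balog-Szemer\'edi-Gowers theorem. Section \ref{structuresection} returns from random variables to sets, and Section \ref{scalesection} chooses $k$.

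\section{The energy walk}\label{walksection}

From now on $\Delta$ is an $(R,\sigma)$-nonsmoothing set of size $M$. We write $E_4$, $E_8$ and $K$ for its energies and smoothing ratio, and we put $\lambda=E_4/M$ and $r(x)=|\Delta[x]|$. Thus $r$ is even, and
\[
\sum_xr(x)=M^2,\qquad\sum_xr(x)^2=E_4,\qquad\sum_x(r*r)(x)^2=E_8.
\]
We write $\Inf$ for mutual information, and use the chain rule and the data processing inequality freely. We also use Gibbs' inequality
\begin{equation}\label{gibbs}
\Ent(U)+\Ex\log w(U)\leq\log\sum_uw(u),
\end{equation}
valid for any weight $w\geq0$ that is positive on the range of $U$.

\begin{definition}
The \emph{energy walk} is the stationary reversible Markov chain $a_0,a_1,\dots$ on $\Delta$ with
\[
\Prob(a_0=a,\ a_1=b)=r(b-a)/E_4.
\]
Its increments are $x_i=a_i-a_{i-1}$. Its stationary law is denoted by $\pi$, and its $k$-step transition probabilities by $P_k(a,b)$. For $k\geq0$ we put
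\[
g_k=\Ent(a_0\mid x_1,\dots,x_k),\qquad h_k=\Ex\log r(a_k-a_0),\qquad u_k=\Ent(a_k\mid a_0).
\]
\end{definition}

The matrix $r(b-a)$ is the one used in Shkredov's operator method \cite{S1}. In the definition of $g_k$ we may replace $a_0$ by any of $a_1,\dots,a_k$. Given $a_k-a_0=x$, the point $a_k$ lies in $\Delta[x]$, so $g_k\leq h_k$. The increment $x_1$ has law $r(x)^2/E_4$, and given $x_1$ the point $a_1$ is uniform on $\Delta[x_1]$. Therefore
\begin{equation}\label{onestep}
g_1=h_1,\qquad\Ent(x_1)+2g_1=\log E_4.
\end{equation}

The next proposition is standard; compare \cite{KV}.

\begin{proposition}\label{convex}
The sequence $g_k$ is nonincreasing and convex. The sequence $u_k$ is nondecreasing and concave.
\end{proposition}

\begin{proof}
Conditioning reduces entropy, so $g_k$ is nonincreasing. Computing $\Ent(a_0,\dots,a_k)$ in two ways gives $g_k=g_0+ku_1-\Ent(x_1,\dots,x_k)$. The last entropy is concave in $k$, because the increments form a stationary process.

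By stationarity and the Markov property, $u_{k+1}-u_k=\Inf(a_1:a_{k+1}\mid a_0)$. This is nonnegative, and it is nonincreasing in $k$ by data processing.
\end{proof}

The particular weights of the walk matter in the following lemma. It rests on the symmetry between $a-b=c-d$ and $a-c=b-d$, which is also used in \cite[Proposition 4.3]{BK2}.

\begin{lemma}\label{forget}
For $m\geq1$ we have $\Ent(a_0\mid x_1,a_{m+1})\geq g_1-(u_{m+1}-u_m)$.
\end{lemma}

\begin{proof}
Given the walk, choose $a^*$ uniformly from $\Delta[x_1]$. For $a,b\in\Delta$,
\[
\Prob(a^*=a,\ a_1=b)=\sum_{x\,:\,a,b\in\Delta[x]}\frac{r(x)^2}{E_4}\cdot\frac1{r(x)^2}=\frac{r(b-a)}{E_4}.
\]
The variables $a^*,x_1,a_1,a_{m+1}$ form a Markov chain in this order. So $(a^*,a_{m+1})$ has the same law as $(a_0,a_{m+1})$, and
\[
\Inf(x_1:a_{m+1})\geq\Inf(a^*:a_{m+1})=g_0-u_{m+1}.
\]
Consequently
\[
\Inf(a_1:a_{m+1}\mid x_1)=\Inf(a_1:a_{m+1})-\Inf(x_1:a_{m+1})\leq u_{m+1}-u_m.
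\]
Given $x_1$, the points $a_0$ and $a_1$ determine each other, and the lemma follows.
\end{proof}

\section{Defect}\label{defectsection}

We now show that the difference $a_k-a_0$ still accounts for most of the energy when $k$ is large.

\begin{definition}
For $k\geq1$, the \emph{defect} at length $k$ is $\delta_k=\log E_4-\Ent(a_k-a_0)-2g_k$.
\end{definition}

By \eqref{onestep} we have $\delta_1=0$. Applying \eqref{gibbs} with $w=r^2$ gives
\begin{equation}\label{hg}
0\leq2(h_k-g_k)\leq\delta_k.
\end{equation}
Since $\Ent(a_0\mid a_k-a_0)\geq g_k$, we also have
\begin{equation}\label{pair}
\log E_4-\delta_k-g_k\leq\Ent(a_0,a_k)\leq\log M+u_k.
\end{equation}
All the numbers $g_k$ and $u_k$ are at most $\log M$, and $M^3/E_4\leq R$. So \eqref{pair}, used at length $k$ and at length $1$, gives
\begin{equation}\label{range}
g_0-g_k\leq\log R+\delta_k,\qquad u_k-u_1\leq\log R.
\end{equation}

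The next lemma is where we use $E_8$. It is an entropy form of the comity argument of Bateman and Katz \cite[Lemma 5.3]{BK2}, which has its origins in \cite{KK}.

\begin{lemma}\label{defect}
For $j,k\geq1$,
\begin{equation}\label{compose}
\delta_{j+k}+2(\log M-g_0)\leq2\delta_j+2\delta_k+\log K.
\end{equation}
In particular $\log M-g_0\leq\frac12\log K$ and $\delta_k\leq\frac12(k^2-1)\log K$.
\end{lemma}

\begin{proof}
Let $\omega=(x_1,\dots,x_j)$ and $\omega'=(x_{j+1},\dots,x_{j+k})$. Let $x$ and $x'$ be the sums of their entries, and put $z=x+x'$. Since $\omega$ and $\omega'$ are independent given $a_j$,
\begin{align*}
\Inf(x:x')\leq\Inf(\omega:\omega')&=\Inf(\omega:a_j)+\Inf(\omega':a_j)-\Inf(\omega,\omega':a_j)\\
&=g_0-g_j-g_k+g_{j+k}.
\end{align*}
Apply \eqref{gibbs} first to $x$ given $z$, with weight $r(x)r(z-x)$, and then to $z$, with weight $(r*r)^2$. This gives
\begin{gather*}
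\Ent(x,x')-\Ent(z)+h_j+h_k\leq\Ex\log(r*r)(z),\\
\Ent(z)+2\,\Ex\log(r*r)(z)\leq\log E_8.
\end{gather*}
Combining these three estimates with $h_j\geq g_j$ and $h_k\geq g_k$, we get
\[
2\big(\Ent(x)+2g_j\big)+2\big(\Ent(x')+2g_k\big)-\big(\Ent(z)+2g_{j+k}\big)-2g_0\leq\log E_8.
\]
Since $\log E_8=\log K+3\log E_4-2\log M$, this is \eqref{compose}.

The case $j=k=1$ gives the bound on $g_0$. The bound on the defect follows by induction, on splitting each length as $j+k$ with $|j-k|\leq1$. Indeed, in that case $j^2+k^2-1\leq\frac12((j+k)^2-1)$.
\end{proof}

\section{Doubling}\label{doublingsection}

Here we prove that the starting point of a long walk, conditioned on the increments, has small entropic doubling.

\begin{definition}
Let $\omega=(x_1,\dots,x_k)$. Choose $b,b'$ so that, given $\omega$, the variables $a_0,b,b'$ are independent and identically distributed. The \emph{doubling} at length $k$ is
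\[
d_k=\Ent(b-b'\mid\omega)-g_k.
\]
\end{definition}

\begin{lemma}\label{doubling}
For $k\geq9$ we have $d_k\lesssim(k^{-1/2}+k^2\sigma)\log R$.
\end{lemma}

The idea is that a translation which keeps the whole walk inside $\Delta$ is nearly independent of the two ends of the walk, once the middle is known. It is therefore an almost period of both $\Delta[x_1]$ and $\Delta[x_k]$. As in the work of Croot and Sisask \cite{CS}, such a property passes to differences. On the other hand, only $r(a_k-a_0)$ translations keep both ends inside $\Delta$.

\begin{proof}
Let $m=\lfloor\sqrt k\rfloor$ and $j=k-2m-2\geq1$. Put
\[
\gamma=(a_0,\dots,a_k),\qquad\theta=(x_1,x_k,a_{m+1},a_{k-m-1}),\qquad y=b-a_0,\qquad y'=b'-a_0.
\]
The pairs $(b,\omega)$ and $(b',\omega)$ have the same law as $(a_0,\omega)$. So, almost surely,
\begin{equation}\label{inside}
a_i+y\in\Delta\quad\text{and}\quad a_i+y'\in\Delta\qquad(0\leq i\leq k).
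\end{equation}

First we show that, given $\theta$, the translations carry little information about the walk. The cases $i=m+1$ and $i=k-m-1$ of \eqref{inside} leave at most $r(a_{k-m-1}-a_{m+1})$ values for each of $y$ and $y'$. Hence $\Ent(y,y'\mid\theta)\leq2h_j$. Also $\Ent(y,y'\mid\gamma)=2g_k$, and $\theta$ is a function of $\gamma$. Thus
\begin{equation}\label{little}
\Inf(y,y':\gamma\mid\theta)\leq2(h_j-g_k).
\end{equation}

Next, given $a_{m+1}$ and $a_{k-m-1}$, the pairs $(a_0,a_1)$ and $(a_{k-1},a_k)$ are independent. The law of the first depends only on $a_{m+1}$, and that of the second only on $a_{k-m-1}$. By reversibility and Lemma \ref{forget},
\begin{equation}\label{ends}
\Ent(a_0,a_k\mid\theta)=2\,\Ent(a_0\mid x_1,a_{m+1})\geq2g_1-2(u_{m+1}-u_m).
\end{equation}

Now put
\[
p=a_0+y',\qquad q=a_k+y',\qquad z=y-y'=b-b'.
\]
By \eqref{inside}, $p\in\Delta[-x_1]$ and $q\in\Delta[x_k]$. So $\Ent(p,q\mid\theta)\leq2h_1=2g_1$. On the other hand, \eqref{little} and \eqref{ends} give
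\begin{align*}
\Ent(p,q\mid\theta,z)\geq\Ent(p,q\mid\theta,y,y')&=\Ent(a_0,a_k\mid\theta,y,y')\\
&\geq2g_1-2(u_{m+1}-u_m)-2(h_j-g_k).
\end{align*}
Subtracting, we find
\[
\Inf(z:p,q\mid\theta)\leq2(u_{m+1}-u_m)+2(h_j-g_k).
\]
By \eqref{inside} again, $p+z$ and $q+z$ lie in $\Delta$. Since $q-p=a_k-a_0$, this gives $\Ent(z\mid p,q)\leq h_k$. Therefore
\[
\Ent(z\mid\omega)=\Ent(z\mid\gamma)\leq\Ent(z\mid\theta)\leq h_k+2(u_{m+1}-u_m)+2(h_j-g_k).
\]
Using \eqref{hg}, we conclude that
\[
d_k\leq\tfrac12\delta_k+\delta_j+2(u_{m+1}-u_m)+2(g_j-g_k).
\]
Lemma \ref{defect} bounds both defects by $k^2\sigma\log R$. By Proposition \ref{convex} and \eqref{range},
\[
u_{m+1}-u_m\leq\frac{u_{m+1}-u_1}{m}\leq\frac{\log R}{m},\qquad g_j-g_k\leq\frac{2m+2}{k}(\log R+\delta_k).
\]
The lemma follows.
\end{proof}

\section{Finding structure with small defect and small doubling}\label{structuresection}

In this section we convert the entropy estimates into statements about sets. Fix $k\geq9$ and put
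\[
\kappa=(k^{-1/2}+k^2\sigma)\log R,\qquad\mu=\kappa+g_k-g_{2k}.
\]
Each of $1$, $\log K$, $\delta_k$ and $d_k$ is $O(\kappa)$. The difference $g_k-g_{2k}$ plays the role of the comity parameter of \cite{BK1,BK2}.

\begin{lemma}\label{fibrelemma}
The conclusion of Theorem \ref{fibres} holds with $e^{O(\kappa)}$ in place of $R^\epsilon$.
\end{lemma}

\begin{lemma}\label{blocklemma}
The conclusion of Theorem \ref{oneblock} holds with $e^{O(\kappa)}$ in place of $R^\epsilon$ and $e^{O(\mu)}$ in place of $R^f$.
\end{lemma}

Both proofs use the same random set. Let $\omega=(x_1,\dots,x_k)$ and $x=a_k-a_0$, and let $p_k$ be the law of $x$. For each value $w$ of $\omega$, let $U_w,U_w'$ be independent variables with the law of $a_k$ given $\omega=w$. Define
\[
g(w)=\Ent(U_w),\qquad d(w)=\Ent(U_w-U_w')-g(w)\geq0,\qquad\eta(w)=12d(w)+\log4.
\]
Given $\omega$, the points $a_0$ and $a_k$ differ by a constant. So $\Ex g(\omega)=g_k$ and $\Ex d(\omega)=d_k$.

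Apply Lemma \ref{gmt} to $U_w$ to obtain a set $H_w$ with $|H_w-H_w|\leq e^{\eta(w)}|H_w|$. Let $s_w$ be uniform on $H_w$ and independent of $U_w$. The entropy of $U_w-s_w$ is at least that of either term, so the lemma shows that
\begin{equation}\label{three}
g(w),\quad\log|H_w|,\quad\Ent(U_w-s_w)\qquad\text{differ pairwise by at most }\eta(w).
\end{equation}

\begin{proposition}\label{small}
Write $\log_+=\max(\log,0)$. Each of the following nonnegative random variables has expectation $O(\kappa)$:
\begin{align*}
&\text{\rm(a)}\ \ \eta(\omega),
&&\text{\rm(b)}\ \ \Big|\log\frac{r(x)}{|H_\omega|}\Big|,
&&\text{\rm(c)}\ \ \log_+\frac{\lambda}{Mr(x)},\\
&\text{\rm(d)}\ \ \Big|\log\frac{E_4\,p_k(x)}{r(x)^2}\Big|,
&&\text{\rm(e)}\ \ \Big|\log\frac{\lambda P_k(a_0,a_k)}{r(x)}\Big|,
&&\text{\rm(f)}\ \ \log_+\frac{|H_\omega|^2}{\lambda}.
\end{align*}
\end{proposition}

\begin{proof}
Part (a) is Lemma \ref{doubling}. The variable $\log r(x)-g(\omega)$ is nonnegative and has mean $h_k-g_k\leq\delta_k/2$. With \eqref{three}, this gives (b).

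For (c), apply \eqref{gibbs} to $x$ with the weight $r\max(r,\lambda/M)$, whose sum is at most $2E_4$. The expectation in question is then at most
\[
\log(2E_4)-\Ent(x)-2h_k\leq\log2+\delta_k.
\]

For the remaining parts, note that $|\log V|\leq\log V+2/V$ for $V>0$. So $\Ex|\log V|\leq\Ex\log V+2$ whenever $\Ex(1/V)\leq1$. This condition holds for each of
\[
V_1=\frac{E_4\,p_k(x)}{r(x)^2},\qquad V_2=\frac{E_4\,\pi(a_0)P_k(a_0,a_k)}{r(x)},\qquad V_3=M\pi(a_0),
\]
because each is the ratio of the law of a random variable to another probability distribution. We have $\Ex\log V_1\leq\delta_k$, since $g_k\leq h_k$. By \eqref{pair}, also $\Ex\log V_2\leq\delta_k$. By Lemma \ref{defect}, $\Ex\log V_3\leq\frac12\log K$. Hence $\Ex|\log V_i|\lesssim\kappa$ for $i=1,2,3$. This proves (d). It also proves (e), which concerns $V_2/V_3$.

For (f), fix $w$ and drop it from the notation for $U_w$ and $U_w'$. Then
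\[
g(w)-d(w)=\Ent(U'\mid U'-U)\leq\Ex\log r(U'-U).
\]
Since $\sum_{b\in\Delta}r(b-a)=\lambda M\pi(a)$, applying \eqref{gibbs} to $U'$ given $U$ yields
\[
g(w)+\Ex\log r(U'-U)\leq\log\lambda+\Ex\log(M\pi(U)).
\]
Together with \eqref{three}, these show that
\[
\log_+\frac{|H_w|^2}{\lambda}\leq2\eta(w)+d(w)+\Ex|\log(M\pi(U))|.
\]
Averaging over $w$ turns the last term into $\Ex|\log V_3|$, and (f) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fibrelemma}]
By Markov's inequality, there is an event of probability at least $\frac12$ on which the variables (a)--(d) are all $O(\kappa)$. Let $D$ be the set of values that $x$ takes on this event. By (d),
\[
\sum_{x\in D}r(x)^2\geq e^{-O(\kappa)}E_4\sum_{x\in D}p_k(x)\geq e^{-O(\kappa)}E_4.
\]
Given $x\in D$, choose a value $w$ of $\omega$ that produces it on this event. Then $U_w$ takes values in $\Delta[x]$, and by \eqref{three},
\[
\Ent(U_w\mid U_w-s_w)=g(w)+\log|H_w|-\Ent(U_w-s_w)\geq\log|H_w|-\eta(w).
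\]
So for some $t$ the set $S_x=\Delta[x]\cap(t+H_w)$ has at least $e^{-\eta(w)}|H_w|$ elements. It satisfies $|S_x-S_x|\leq|H_w-H_w|\leq e^{2\eta(w)}|S_x|$. The required bounds now follow from (a), (b) and (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{blocklemma}]
Continue the walk for $k$ more steps, and put $\omega'=(x_{k+1},\dots,x_{2k})$ and $x'=a_{2k}-a_k$. Given the walk, choose $s$ uniformly from $H_\omega$. Let
\[
t=a_{2k}-s,\qquad\nu=|\Delta[x']\cap(t+H_\omega)|.
\]
The set counted by $\nu$ contains $a_{2k}$ and is determined by $(t,\omega,\omega')$. Therefore
\begin{align*}
\Ex\log\nu\geq\Ent(a_{2k}\mid t,\omega,\omega')&=g_{2k}+\Ex\log|H_\omega|-\Ent(a_k-s\mid\omega,\omega')\\
&\geq g_{2k}+\Ex\log|H_\omega|-\Ent(a_k-s\mid\omega)\\
&\geq g_{2k}-O(\kappa),
\end{align*}
where the last step uses \eqref{three}. Both $\log|H_\omega|$ and $\log r(x')$ have mean $g_k+O(\kappa)$. So the nonnegative variables $\log(|H_\omega|/\nu)$ and $\log(r(x')/\nu)$ have mean $O(\mu)$.

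Apply Markov's inequality to these two variables and to those of Proposition \ref{small}, using (e) for the pair $(a_k,a_{2k})$. We obtain an event $G$ of probability at least $\frac12$ on which
\begin{gather}
e^{-O(\kappa)}\lambda/M\leq|H_\omega|\leq e^{O(\kappa)}\lambda^{1/2},\qquad|H_\omega-H_\omega|\leq e^{O(\kappa)}|H_\omega|,\label{goodH}\\
|\Delta\cap(t+H_\omega)|\geq\nu\geq e^{-O(\mu)}|H_\omega|,\label{dense}\\
P_k(a_k,a_{2k})\leq e^{O(\kappa)}r(x')/\lambda\leq e^{O(\mu)}|H_\omega|/\lambda.\label{spread}
\end{gather}
Fix values of $\omega$, $a_k$ and $s$ given which $G$ still has probability at least $\frac12$, and put $H=H_\omega$. Under this conditioning $a_{2k}$ has law $P_k(a_k,\cdot)$, by the Markov property. Let $Y$ be the set of values that $t$ then takes on $G$. By \eqref{spread},
\[
|Y|\geq e^{-O(\mu)}\lambda/|H|.
\]
Choose a maximal $X_0\subseteq Y$ for which the translates $t+H$, $t\in X_0$, are disjoint. Then $Y\subseteq X_0+H-H$, so $|X_0|\geq e^{-O(\mu)}\lambda/|H|^2$. Let $X$ be a subset of $X_0$ of size $\min(|X_0|,\lceil\lambda/|H|^2\rceil)$. The upper bound on $|H|$ in \eqref{goodH} gives $|X|\leq e^{O(\kappa)}\lambda/|H|^2$. By disjointness and \eqref{dense},
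\[
|\Delta\cap(X+H)|\geq e^{-O(\mu)}|X||H|\geq e^{-O(\mu)}\lambda/|H|.
\]
Together with \eqref{goodH}, this proves the lemma.
\end{proof}

\section{Choice of length}\label{scalesection}

It remains to choose $k$.

\begin{proof}[Proof of Theorem \ref{fibres}]
Take $k=\lceil9\sigma^{-2/5}\rceil$. Then $\kappa\lesssim\sigma^{1/5}\log R$, and Lemma \ref{fibrelemma} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneblock}]
Let $k_0=\lceil9\sigma^{-1/3}\rceil$ and $n=\lceil\frac1{15}\log_2(1/\sigma)\rceil$, and put $k_i=2^ik_0$. Then $k_n\lesssim\sigma^{-2/5}$. So at each of the lengths $k_0,\dots,k_n$ we have $\kappa\lesssim\sigma^{1/6}\log R$. By \eqref{range} and Lemma \ref{defect},
\[
\sum_{i=0}^{n-1}(g_{k_i}-g_{2k_i})\leq g_0-g_{k_n}\lesssim\log R.
\]
Hence some $k=k_i$ satisfies $g_k-g_{2k}\lesssim(\log R)/n$. For this $k$ we have $\mu\lesssim(\log R)/\log(1/\sigma)$, and Lemma \ref{blocklemma} gives the theorem.
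\end{proof}

This completes the proof of Theorem \ref{main}. The pigeonholing over the lengths $k_i$ is the only step that loses more than a power of $\sigma$.

\end{document}
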